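# A short proof that the symmetric group is the smallest non-cyclic quotient of the braid group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolay proved that for $n=3$ and $n\ge5$ the standard map $B_n\to S_n$ is the unique smallest non-cyclic quotient of the braid group. We give a one-page proof from the Artin relations, by estimating the indices in a single chain of subgroups. It uses no topology, no band generators and no induction on $n$, and it needs no separate argument for $n=6$. We also simplify the proof of the companion theorem for mapping class groups, removing the induction on genus and the use of generators for the Torelli group and the level two congruence subgroup.

## 1. Introduction

The braid group $B_n$ has generators $\sigma_1,\dots,\sigma_{n-1}$ and relations
$$\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad \sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|\ge2).$$
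Adding the relations $\sigma_i^2=1$ gives the symmetric group $S_n$ and the standard projection $\pi\colon B_n\to S_n$.

**Theorem 1** (Kolay [9]). *Let $n=3$ or $n\ge5$, and let $q\colon B_n\to G$ be a surjection onto a non-cyclic group. Then either $|G|>n!$, or $q=\alpha\circ\pi$ for an isomorphism $\alpha\colon S_n\to G$.*

The case $n=4$ must be excluded, because $S_4$ maps onto $S_3$.

### Previous work

Margalit conjectured that $S_n$ is the smallest non-cyclic quotient of $B_n$ for $n\ge 5$. Lower bounds for $|G|$ were obtained from totally symmetric sets by Chudnovsky–Kordek–Li–Partin [3], Caplinger–Kordek [1] and Scherich–Verberne [10]. The paper [1] also settled $n=5,6$, with computer assistance.

Kolay [9] proved the theorem in full, and his is the simplest proof known to me. Caplinger and Margalit [2] give an exposition of it in terms of collapsing sets. The recent extensions to other Artin groups [5, 7] take Theorem 1 as an input.

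Kolay's proof has three parts.

1. An argument with arcs in the punctured disc shows that the $\binom n2$ band generators have distinct images in $G$. This bounds the conjugacy class of $q(\sigma_1)$ from below.
2. The centralizer of $q(\sigma_1)$ is bounded by induction in steps of two. The theorem is applied to the image of $B_{n-2}$ modulo its centre.
3. Since the theorem fails for $n=4$, the case $n=6$ needs its own argument, with subcases according to the order of $q(\sigma_1)$.

### What is new

The contribution of this paper is a proof that needs none of these three parts. If the elements $q(\sigma_i)^2$ are all equal, then $G$ is a central extension of $S_n$ and the theorem is immediate. Otherwise there is room to spare, and a crude index estimate (Lemma 2) already gives $|G|>n!$. Thus no sharp count is needed.

Apart from the two presentations above and elementary group theory, the only input is the fact, also used in [9], that every proper quotient of $S_n$ is cyclic when $n\ne4$.

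Two ingredients have counterparts in [9]. The largest proper subgroup in our chain is the image of $B_{n-2}\times\mathbb Z$, which Kolay also uses, and central squares appear in his treatment of $n=6$.

Section 2 contains the whole proof of Theorem 1. Section 3 is independent of it and treats mapping class groups of closed surfaces.

## 2. Proof of Theorem 1

We may assume that $G$ is finite. Write $s_i=q(\sigma_i)$. We use the braid relation $aba=bab$ in two forms:
$$b^{-1}ab=aba^{-1},\tag{1}$$
$$b=(ab)\,a\,(ab)^{-1}.\tag{2}$$
By (2) the $s_i$ are all conjugate. Since $G$ is not cyclic, it is therefore not abelian.

**Lemma 2.** *Let $H\le K\le G$, let $1\le k\le n-1$, and let $r\ge1$. Suppose that*
$$s_1,\dots,s_{k-1}\in H\qquad\text{and}\qquad s_k,s_k^2,\dots,s_k^r\in K\setminus H .$$
*Then $[K:H]\ge k+r$.*

*Proof.* We use induction on $k$. If $k=1$, the cosets $H,s_1H,\dots,s_1^rH$ are distinct.

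Let $k\ge2$. The group $H$ acts on $K/H$. It fixes the coset $H$, and the stabilizer of the coset $s_kH\ne H$ is $L=H\cap s_kHs_k^{-1}$. Hence
$$[K:H]\ge 1+[H:L].$$
The elements $s_1,\dots,s_{k-2}$ commute with $s_k$, so they lie in $L$. For $1\le e\le r$, relation (1) gives
$$s_k^{-1}s_{k-1}^e\,s_k=s_{k-1}\,s_k^e\,s_{k-1}^{-1}\notin H,$$
so $s_{k-1}^e\in H\setminus L$. By induction, $[H:L]\ge k-1+r$. ∎

*Proof of Theorem 1.*

**Case 1: the squares $s_i^2$ are all equal.** Their common value $z$ commutes with every $s_i$, so it is central. The group $G/\langle z\rangle$ is a quotient of $S_n$, and it is not cyclic because $G$ is not abelian. As $n\ne4$, the induced map $S_n\to G/\langle z\rangle$ is an isomorphism. If $z\ne1$, then $|G|>n!$. If $z=1$, this isomorphism is the required $\alpha$.

**Case 2: the squares $s_i^2$ are not all equal.** Since the $s_i$ are conjugate, they have order at least $3$. Moreover,
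$$s_{k+1}\text{ commutes with neither }s_k\text{ nor }s_k^2\qquad(1\le k\le n-2).\tag{3}$$
Otherwise (2) would give $s_{k+1}^2=s_k^2$. The element $\delta=s_1\cdots s_{n-1}$ satisfies $\delta s_i\delta^{-1}=s_{i+1}$ for $i\le n-2$, so conjugating by powers of $\delta$ would make all the squares equal.

Consider the chain $H_0\le H_1\le\dots\le H_{n-2}=G$, where
$$H_0=\langle s_{n-1}\rangle,\qquad H_k=\langle s_1,\dots,s_k,\ s_{n-1}\rangle .$$
We have $|H_0|\ge3$.

Let $1\le k\le n-2$ with $k\ne n-3$. Then $s_{k+1}$ commutes with every generator of $H_{k-1}$. By (3), neither $s_k$ nor $s_k^2$ lies in $H_{k-1}$, so Lemma 2 with $r=2$ gives
$$[H_k:H_{k-1}]\ge k+2 .$$
For $n=3$ this already shows that $|G|\ge3\cdot3>3!$.

For $n\ge5$ there remains the step $k=n-3\ge2$. The subgroup $N=\langle s_1,\dots,s_{k-1}\rangle$ commutes with $s_{n-1}$, so it is normal in $H_{k-1}$. If $s_k$ lay in $H_{k-1}$, then (2), with $a=s_{k-1}$ and $b=s_k$, would put $s_k$ in $N$. This contradicts (3), because $N$ commutes with $s_{k+1}$. So Lemma 2 with $r=1$ gives
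$$[H_{n-3}:H_{n-4}]\ge n-2 .$$

Multiplying along the chain, we obtain
$$|G|\ \ge\ 3\cdot\Bigl(\prod_{k=1}^{n-4}(k+2)\Bigr)\cdot(n-2)\cdot n\ =\ \frac{3(n-2)}{2(n-1)}\;n!\ >\ n!,$$
where the last inequality holds because $n>4$. ∎

For example, in Case 2 the bound is $3\cdot3\cdot3\cdot5=135>120$ for $n=5$, and $3\cdot3\cdot4\cdot4\cdot6=864>720$ for $n=6$.

## 3. Mapping class groups

Let $\Sigma_g$ be the closed oriented surface of genus $g\ge1$. Let $V=H_1(\Sigma_g;\mathbb F_2)$, with intersection form $\langle\ ,\ \rangle$, and let $\Phi\colon\operatorname{Mod}(\Sigma_g)\to\operatorname{Sp}(2g,\mathbb F_2)$ be the action on $V$.

**Theorem 3** (Kielak–Pierro [8] for $g\ge3$; Kolay [9]). *Let $q\colon\operatorname{Mod}(\Sigma_g)\to G$ be a surjection onto a non-cyclic group. Then either $|G|>|\operatorname{Sp}(2g,\mathbb F_2)|$, or $q=\alpha\circ\Phi$ for an isomorphism $\alpha\colon\operatorname{Sp}(2g,\mathbb F_2)\to G$.*

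Zimmermann [11] conjectured that $\operatorname{Sp}(2g,\mathbb F_2)$ is the smallest non-trivial quotient for $g\ge3$, and proved this for $g=3,4$. The proof in [8] uses the classification of finite simple groups. The proof in [9] is an induction on $g$. Its equality case uses the Birman–Powell–Johnson generators of the Torelli group, together with generators of the level two congruence subgroup of $\operatorname{Sp}(2g,\mathbb Z)$.

Step 1 below is Kolay's count, with essentially his family of curves, arranged so that no induction is needed. Step 2 is new. It recovers the action on $V$ from commutation in $G$, and so avoids both generation theorems.

### Standard facts

Throughout, a *curve* is a nonseparating simple closed curve, intersections are transverse, and $T_c$ is the Dehn twist about $c$. We also write $c$ for the class of $c$ in $V$.

Call a sequence of curves $(c_1,\dots,c_j)$ *standard* if $c_{2i-1}$ meets $c_{2i}$ once whenever $2i\le j$, and all other pairs are disjoint. A standard sequence of length $2g$ is a *basis*.

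We use the following textbook facts. See [4, Chapters 1, 3, 4, 6] for (a)–(c) and [6, Chapter 3] for (d).

**(a)** We have $\varphi T_c\varphi^{-1}=T_{\varphi(c)}$ and $\Phi(T_c)v=v+\langle v,c\rangle c$. Twists about disjoint curves commute. Twists about curves that meet once satisfy the braid relation.

**(b)** (Change of coordinates.) Every standard sequence extends to a basis. Any two standard sequences of the same length differ by a mapping class.

**(c)** (Lickorish.) The group $\operatorname{Mod}(\Sigma_g)$ is generated by the twists about the curves of a basis $(a_1,b_1,\dots,a_g,b_g)$ and about further curves $d_1,\dots,d_{g-1}$. Here $d_i$ meets $b_i$ and $b_{i+1}$ once each and misses the other listed curves. In particular, $d_i=a_i+a_{i+1}$ in $V$.

**(d)** $|\operatorname{Sp}(2g,\mathbb F_2)|=\prod_{h=1}^g(2^{2h}-1)\,2^{2h-1}$.

### Proof of Theorem 3

We may assume that $G$ is finite. Put $t_c=q(T_c)$. By (a) and (b), the elements $t_c$ form one conjugacy class $X$ of $G$.

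If $c$ and $d$ meet once, then $t_c$ and $t_d$ do not commute. Otherwise the braid relation would give $t_c=t_d$. By (b) this would hold for every such pair, and by (c) the group $G$ would be cyclic.

For a curve $c$, define $f_c\colon X\to\mathbb F_2$ by setting $f_c(x)=0$ if $x$ commutes with $t_c$, and $f_c(x)=1$ otherwise.

**Step 1: the lower bound.** Fix any basis $(c_1,\dots,c_{2g})$ and let
$$F=(f_{c_1},\dots,f_{c_{2g}})\colon X\to\mathbb F_2^{2g}.$$

For every nonzero $\varepsilon\in\{0,1\}^{2g}$ there is a curve $\gamma_\varepsilon$ that meets each $c_j$ exactly $\varepsilon_j$ times. To construct it, take disjoint regular neighbourhoods of the sets $c_{2i-1}\cup c_{2i}$. These are one-holed tori, and their complement is a sphere with $g$ holes. In each torus with $(\varepsilon_{2i-1},\varepsilon_{2i})\neq(0,0)$, choose a properly embedded arc with the prescribed crossings; one of slope $0$, $\infty$ or $1$ will do. Join these arcs cyclically by disjoint arcs in the holed sphere. The resulting simple closed curve is nonseparating, because it meets some $c_j$ once.

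We have $F(t_{\gamma_\varepsilon})=\varepsilon$, so the elements $t_{\gamma_\varepsilon}$ are distinct.

Let $C_j$ be the centralizer in $G$ of $\{t_{c_1},\dots,t_{c_j}\}$, with $C_0=G$. The index $[C_{j-1}:C_j]$ is the size of the orbit of $t_{c_j}$ under conjugation by $C_{j-1}$. By (a) and (b), this orbit contains $t_{\gamma_\varepsilon}$ whenever $(c_1,\dots,c_{j-1},\gamma_\varepsilon)$ is standard. For $1\le i\le g$, put $h=g-i+1$.

- For $j=2i-1$, the condition is $\varepsilon_1=\dots=\varepsilon_{2i-2}=0$. It holds for $2^{2h}-1$ nonzero vectors.
- For $j=2i$, we need in addition $\varepsilon_{2i-1}=1$. This holds for $2^{2h-1}$ vectors.

Multiplying these bounds and using (d), we get
$$|G|\ge|\operatorname{Sp}(2g,\mathbb F_2)|\cdot|C_{2g}| .$$

**Step 2: equality.** Suppose that $|G|=|\operatorname{Sp}(2g,\mathbb F_2)|$. Then every estimate in Step 1 is an equality, for every choice of basis. Thus $C_{2g}=1$ and $|X|=[C_0:C_1]=2^{2g}-1$. So $X$ consists of the elements $t_{\gamma_\varepsilon}$, and $F$ is injective for every basis.

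We claim that if the curves $c$ and $d$ are equal, are disjoint, or meet once, then
$$f_d(t_c\,x\,t_c^{-1})=f_d(x)+\langle c,d\rangle f_c(x)\qquad\text{for all }x\in X.\tag{4}$$
This is clear if $c$ and $d$ are equal or disjoint, and also if $f_c(x)=0$. In the remaining case, extend $(c,d)$ to a basis. Conjugation by $t_c$ changes $x$, so it changes some coordinate of $F(x)$. But $t_c$ commutes with the twists about all curves of this basis except $d$. So the coordinate that changes is $f_d$, which proves (4).

Now take the curves in (c). Define $v\colon X\to V$ by requiring that
$$\langle v(x),c\rangle=f_c(x)\tag{5}$$
for $c\in\{a_1,b_1,\dots,a_g,b_g\}$. The map $v$ is injective because $F$ is.

Equation (5) also holds for $c=d_i$. Indeed, $d_i+a_i+a_{i+1}=0$ in $V$, so by (4) the function $f_{d_i}+f_{a_i}+f_{a_{i+1}}$ is invariant under conjugation by $t_c$ for every curve $c$ in (c). These elements generate $G$, so the function is constant on $X$. It vanishes at $t_{a_i}$, so it is zero.

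For every curve $c$ in (c), equations (4) and (5) now give
$$v(t_c\,x\,t_c^{-1})=v(x)+\langle v(x),c\rangle\,c=\Phi(T_c)\,v(x).$$
Hence $v\bigl(q(\varphi)\,x\,q(\varphi)^{-1}\bigr)=\Phi(\varphi)\,v(x)$ for every mapping class $\varphi$.

If $\Phi(\varphi)=1$, the injectivity of $v$ shows that $q(\varphi)$ centralizes $X$, so $q(\varphi)\in C_{2g}=1$. Therefore $q=\alpha\circ\Phi$ for a surjection $\alpha\colon\operatorname{im}\Phi\to G$. Since $|G|=|\operatorname{Sp}(2g,\mathbb F_2)|$, the map $\Phi$ is onto and $\alpha$ is an isomorphism. ∎
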